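\documentclass[a4paper]{amsart}
\usepackage{mathrsfs,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Assumption}[equation]{Assumption}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\renewcommand{\labelenumi}{(\alph{enumi})}
\def\Case#1{\medskip\noindent\textbf{Case #1}:\leavevmode\newline}
\def\W{\mathscr B}
\def\HH{\mathscr H}
\def\Z{\mathbb Z}
\def\bu{\mathbf u}
\def\bx{\mathbf x}
\DeclareMathOperator{\El}{E}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rad}{Rad}

\title{The image of the braid group in cyclotomic BMW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a solvable quotient, the part of the closure of
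the type $B$ braid group in $\W_{r,n}^\times$ which is not seen by
the Ariki--Koike algebra. The result holds for all $r$ and all
$n\ge3$, over algebraically closed fields, finite fields and $\Z_p$,
under an explicit condition on the two parameters $q$ and $\varrho$.
The algebra need not be semisimple. We deduce that the braid group
acts through independent special linear groups on the irreducible
modules not annihilated by $E_1$.
\end{abstract}
\maketitle

\section{Introduction}

Fix integers $r\ge 1$ and $n\ge3$, and let $\Gamma_n$ be the braid
group of type $B_n$. The \textsf{cyclotomic BMW algebra} $\W_{r,n}$ of
H\"aring-Oldenburg~\cite{HO} is a finite dimensional quotient of the
group algebra of $\Gamma_n$, designed to produce invariants of links
in a solid torus. Rui and Xu~\cite{RX} constructed its seminormal
representations and, for odd $r$, classified its irreducible modules.
Further results on its structure are in \cite{G,RS,WY}, and Gao, Rui
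and Song~\cite{GRS} have recently computed decomposition numbers at
complex roots of unity. Every one of these modules is a representation
of $\Gamma_n$. In this paper we ask which groups of matrices the braids
generate.

For $r=1$ the answer is known in two semisimple situations.
Marin~\cite{M1} found the Zariski closure of the braid group in the
BMW algebra with generic parameters in characteristic zero. Larsen,
Rowell and Wang~\cite{LRW} treated the unitary representations at
roots of unity, following the work of Freedman, Larsen and
Wang~\cite{FLW} on Hecke algebras. Over finite fields, Brunat, Magaard
and Marin~\cite{BMM} determined the image of the braid group in
semisimple Hecke algebras of type $A$. These arguments rest on
semisimple branching rules or on compactness. Neither is available
for a general irreducible $\W_{r,n}$--module.

We work inside the algebra instead of inside its modules. Let $J$ be
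the ideal generated by $E_1$, so that $\W_{r,n}/J$ is the Ariki--Koike
algebra $\HH_{r,n}$. Suppose, to simplify the statement, that
$\omega_a\ne0$ for some odd $a$. Our main result,
Theorem~\ref{main}, says that
\begin{quote}
\emph{the closure of the image of $\Gamma_n$ contains the largest
perfect subgroup of the kernel of
$\W_{r,n}^\times\to\HH_{r,n}^\times$,}
\end{quote}
provided that the pair $(q,\varrho)$ is \textsf{regular}. In
characteristic zero, regularity means that $q^4\neq1$, that
$\varrho^2\notin\{\pm1,q^{\pm2},q^{\pm6}\}$, and that $-q^2$ and
$\varrho q^{-1}$ generate a group with more than eight elements. The
general definition is~\ref{regular}. The condition involves neither
$n$ nor $r$, and it puts no further restriction on $u_1,\dots,u_r$.
The theorem also has a form which needs no assumption on the
$\omega_a$.

It follows that the closure induces at least $\prod_D SL(D)$ on the
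sum of all irreducible modules $D$ with $DE_1\ne0$, whether or not
$\W_{r,n}$ is semisimple. Over a finite field this is a statement
about the image itself. For rational $q$ and $\varrho$ we obtain a
$p$--adic version whose set of bad primes is explicit and is the same
for all $n$, $r$ and $u_1,\dots,u_r$.

The proof has two steps. On three strands, the closure contains a copy
of $SL_3$ which is trivial in the Hecke quotient. We then consider the
$x\in E_1\W_{r,n}$ with $xE_1=0$ for which $1+x$ lies in the closure,
and show that, together with a ring of coefficients, they form a right
ideal. The commutator calculus in the second step is the familiar one
for overgroups of elementary groups; see \cite{BV}. The new point is
that the tangle relations force the ring of coefficients to contain
the braids on the remaining strands.

We state the limits of the result. It gives no information on the
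image of $\Gamma_n$ in $\HH_{r,n}$ or on irregular pairs, and over
finite fields regularity excludes the unitary forms. It concerns the
image and not the kernel. In particular, it does not settle the
faithfulness conjectures for complex braid groups in \cite{M2,N}.

The relations we use are collected in section~2. Section~3 deals with
three strands. In section~4 we prove two lemmas on elementary
subgroups of an arbitrary algebra, and in section~5 we prove the main
theorem. Section~6 contains the consequences for irreducible modules.

\section{Cyclotomic BMW algebras}

Throughout, $n\ge3$ and $R$ is a commutative ring with units $q$,
$\varrho$ and $\delta=q-q^{-1}$. We fix $\omega_a\in R$ for $a\in\Z$,
with $\omega_0=1-\delta^{-1}(\varrho-\varrho^{-1})$. Modules are right
modules.

The group $\Gamma_n$ has generators $\tau,\sigma_1,\dots,\sigma_{n-1}$.
The $\sigma_i$ satisfy Artin's braid relations, $\tau$ commutes with
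$\sigma_i$ for $i\ge2$, and
$\tau\sigma_1\tau\sigma_1=\sigma_1\tau\sigma_1\tau$.

\begin{Defn}\label{type}
An \textsf{algebra of BMW type} is an $R$--algebra $A$ together with
a homomorphism $\Gamma_n\to A^\times$, $\tau\mapsto X_1$,
$\sigma_i\mapsto T_i$, whose image spans $A$, such that the elements
$E_i=1-\delta^{-1}(T_i-T_i^{-1})$ and $X_2=T_1X_1T_1$ satisfy
\begin{enumerate}
\item $E_iT_i=T_iE_i=\varrho E_i$;
\item $E_iT_jT_i=E_iE_j=T_jT_iE_j$ and $E_iE_jE_i=E_i$ whenever
$|i-j|=1$;
\item $X_1X_2E_1=E_1=E_1X_1X_2$;
\item $E_1X_1^aE_1=\omega_aE_1$ for all $a\in\Z$.
\end{enumerate}
\end{Defn}

The algebra $\W_{r,n}$, in which moreover
$(X_1-u_1)\cdots(X_1-u_r)=0$, is of BMW type \cite[\S2]{RX}. For
$\bu$--admissible parameters it is free of rank $r^n(2n-1)!!$ over
$R$ \cite{RX,WY}. So all our results apply to it. They apply equally
to every other finite dimensional quotient of the affine BMW algebra.

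From now on $A$ is an algebra of BMW type. By
Definition~\ref{type}(a), $E_i^2=\omega_0E_i$.

\begin{Lemma}\label{rel}
Let $w=T_1T_2$ and $Y=w^{-1}X_1w$.
\begin{enumerate}
\item If $|i-j|=1$, then $E_iE_j=E_iT_j^{-1}T_i^{-1}$ and
$E_iT_j^{\pm1}E_i=\varrho^{\mp1}E_i$.
\item $Y$ commutes with $T_1$ and $E_1$.
\item $E_1E_2T_1^{\mp1}X_1^{\mp1}E_1=\varrho^{\pm1}Y^{\pm1}E_1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $E_iE_jT_iT_j=E_iE_jE_i=E_i$, which is the first equality in
(a). Multiplying $E_iT_j^{\pm1}T_i^{\pm1}=E_iE_j$ by $E_i$ on the
right gives the second. Since $wT_1w^{-1}=T_2$ commutes with $X_1$, we
get (b).

By (a), $E_1E_2=E_1w^{-1}$. Hence
$$E_1E_2X_1^{\pm1}E_1=E_1Y^{\pm1}w^{-1}E_1
   =Y^{\pm1}E_1E_2E_1=Y^{\pm1}E_1.$$
By Definition~\ref{type}(a)(c),
$X_1^{-1}E_1=X_2E_1=\varrho T_1X_1E_1$. Thus
$T_1^{\mp1}X_1^{\mp1}E_1=\varrho^{\pm1}X_1^{\pm1}E_1$, and (c)
follows.
\end{proof}

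Let $\Gamma_n^+$ be the subgroup of index two consisting of the braids
in which the exponent sum of $\tau$ is even. Let $A^+$ be the
subalgebra spanned by its image, and put
$$J=AE_1A,\qquad J^+=A^+E_1A^+.$$

\begin{Lemma}\label{odd}
If $\omega_a$ is a unit for some odd $a$, then $E_1A^+=E_1A$,
$A^+E_1=AE_1$ and $J^+=J$.
\end{Lemma}

\begin{proof}
Let $A^-$ be the span of the image of $\Gamma_n\setminus\Gamma_n^+$.
Then $A=A^++A^-$, and $E_1=\omega_a^{-1}E_1X_1^aE_1$. Therefore
$E_1A^-\subseteq E_1(X_1^aE_1A^-)\subseteq E_1A^+$. The argument for
$AE_1$ is the same.
\end{proof}

\section{Braids on three strands}

Let $A_3$ be the subalgebra of $A$ generated by $T_1^{\pm1}$ and
$T_2^{\pm1}$, and let $I=A_3E_1A_3$. In this section we show that $I$
is a $3\times3$ matrix algebra and that the braids on the first three
strands fill out its special linear group.

Put
$$(v_1,v_2,v_3)=(E_1,\ E_1T_2,\ E_1E_2),\qquad
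  (v_1^*,v_2^*,v_3^*)=(E_1,\ T_2E_1,\ E_2E_1).$$
Using $T_i^2=1+\delta T_i-\delta\varrho E_i$ and Lemma~\ref{rel}(a), we
find
\begin{equation}\label{pi}
\begin{aligned}
v_1T_1&=\varrho v_1,& v_2T_1&=v_3,& v_3T_1&=-\delta v_1+v_2+\delta v_3,\\
v_1T_2&=v_2,& v_2T_2&=v_1+\delta v_2-\delta\varrho v_3,& v_3T_2&=\varrho v_3.
\end{aligned}
\end{equation}
The same formulae give $T_jv_i^*$ in terms of the $v_k^*$. The two
matrices in (\ref{pi}) are invertible and satisfy the braid relation.
So they define a representation $\pi:B_3\to GL_3(R)$ of the braid group
on three strands. The eigenvalues of $\pi(\sigma_1)$ are
$$\bx=\{x_1,x_2,x_3\}=\{q,\,-q^{-1},\,\varrho\}.$$
Moreover $v_iv_j^*=g_{ij}E_1$, where
$$(g_{ij})=\begin{pmatrix}
\omega_0&\varrho^{-1}&1\\
\varrho^{-1}&\omega_0+\delta(\varrho^{-1}-\varrho)&\varrho\\
1&\varrho&\omega_0\end{pmatrix}.$$
Since $\varrho^{-1}-\varrho=\delta(\omega_0-1)$, the determinant is
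$(\omega_0-1)^2(\omega_0+2+\delta^2)$. In factored form,
\begin{equation}\label{det}
\omega_0=-\frac{(\varrho-q)(\varrho+q^{-1})}{\delta\varrho},\qquad
\det(g_{ij})=-\frac{(\varrho^2-1)^2(\varrho-q^3)(\varrho+q^{-3})}
{\delta^3\varrho^3}.
\end{equation}

\begin{Lemma}\label{units}
Suppose that the two elements in (\ref{det}) are units, and let
$e=\omega_0^{-1}E_1$. Then $I$ is spanned by elements $e_{ij}$,
$1\le i,j\le3$, with $e_{ij}e_{kl}=\delta_{jk}e_{il}$ and $e_{11}=e$.
The homomorphism $B_3\to A^\times$ factors as
\begin{equation}\label{factor}
B_3\longrightarrow GL_3(R)\times\HH_3^\times\longrightarrow A^\times,
\end{equation}
where $\HH_3$ is the Hecke algebra of $\mathfrak S_3$ over $R$. Here
the first component of the first map is conjugate to $\pi$, and the
second map sends $((s_{ij}),1)$ to
$\sum s_{ij}e_{ij}+(1-\sum e_{ii})$.
\end{Lemma}

\begin{proof}
By (\ref{pi}), $I$ is spanned by the $v_i^*v_j$. Let $a_1=e$, and let
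$a_i=v_i-g_{i1}e$ for $i=2,3$. Then $a_ie=\delta_{i1}e$. As $(g_{ij})$
is invertible, there is an invertible change of the $v_k^*$ to
elements $b_1=e,b_2,b_3$ such that $a_ib_j=\delta_{ij}e$. The elements
$e_{ij}=b_ia_j$ have the required properties.

The identity $\varepsilon=\sum e_{ii}$ of the ideal $I$ is central in
$A_3$, so $A_3=I\times(1-\varepsilon)A_3$. The elements
$\varepsilon T_j$ are given by the matrices (\ref{pi}), rewritten in
terms of the $a_i$. Since $E_1,E_2\in I$, the factor
$(1-\varepsilon)A_3$ is a quotient of $\HH_3$.
\end{proof}

\begin{Assumption}\label{ass}
The ring $R$ is one of the following, $F$ is its residue field, and
$A$ is finitely generated as an $R$--module.
\begin{enumerate}
\item $R=F$ is an algebraically closed field. Closures are taken in
the Zariski topology.
\item $R=F$ is a finite field, or $R=\Z/p^m\Z$ with $p\ge5$ prime.
Every subgroup is regarded as closed.
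\end{enumerate}
\end{Assumption}

\begin{Defn}\label{regular}
The pair $(q,\varrho)$ is \textsf{regular} if the following hold in
$F$.
\begin{enumerate}
\item $q^4\ne1$ and $\varrho^2\notin\{\pm1,q^{\pm2},q^{\pm6}\}$.
\item The subgroup of $F^\times$ generated by $-q^2$ and
$\varrho q^{-1}$ has more than eight elements. It is infinite if $F$
is an infinite field of positive characteristic.
\item If $F$ is finite, then no automorphism of $F$ other than the
identity takes the set $\bx$ to a scalar multiple of $\bx$ or of
$\bx^{-1}$.
\end{enumerate}
\end{Defn}

Condition (c) is empty for a prime field. Condition (a) is equivalent
to
\begin{equation}\label{eig}
x_i^2\ne x_j^2\quad\text{and}\quad x_k^2\ne\pm x_ix_j
\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
It makes the two elements in (\ref{det}) units. It also shows that
\begin{equation}\label{nodual}
\bx\neq c\,\bx^{-1}\quad\text{for every scalar }c,
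\end{equation}
because an involution $x\mapsto c/x$ of $\bx$ would fix one point and
would fix or exchange the other two.

We recall the classification of the finite collineation groups of the
plane, due to Blichfeldt~\cite{Bl} in characteristic zero and to
Mitchell~\cite{Mi} and Hartley~\cite{Ha} in positive characteristic.
Let $L$ be a finite, irreducible and primitive subgroup of $PGL_3$
over an algebraically closed field. Then one of the following holds.
\begin{itemize}
\item[(1)] $L$ preserves a non-degenerate conic.
\item[(2)] $L$ is isomorphic to a subgroup of the Hessian group of
order $216$, or to one of $PSL_2(7)$, $\mathfrak A_6$, $M_{10}$,
$\mathfrak A_7$. Its elements then have order at most $8$.
\item[(3)] The characteristic is $p>0$, and for some power $s$ of $p$
a conjugate of $L$ lies between $PSL_3(s)$ and $PGL_3(s)$, or between
$PSU_3(s)$ and $PGU_3(s)$.
\end{itemize}
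The next lemma is an eigenvalue argument of a standard kind; compare
\cite{LRW} for $F=\mathbb C$.

\begin{Lemma}\label{dense3}
Suppose that Assumption~\ref{ass} holds with $R=F$ and that
$(q,\varrho)$ is regular. Then the closure of $\pi(B_3)$ contains
$SL_3(F)$.
\end{Lemma}

\begin{proof}
Regard $v_1,v_2,v_3$ as a basis of $\overline F^3$. The operator given
by the word $v_j^*$ sends $v_i$ to $g_{ij}v_1$. So every non-zero
invariant subspace contains $v_1$, and then it contains $v_2$ and
$v_3$. Thus $\pi$ is absolutely irreducible.

Suppose that $B_3$ permutes three independent lines. Since $\sigma_1$
and $\sigma_2$ are conjugate, irreducibility forces $\sigma_1$ to move
one of them. If $\sigma_1$ acts as a transposition, then two of its
eigenvalues are opposite. If it acts as a $3$--cycle, then its
characteristic polynomial is $x^3-c$, so that $x_k^3=x_1x_2x_3$. Both
contradict (\ref{eig}). Hence $\pi$ is primitive.

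The image preserves no non-degenerate conic, by (\ref{nodual}). The
order of $\pi(\sigma_1)$ in $PGL_3$ is the order of the group in
Definition~\ref{regular}(b). So the image $L$ of $B_3$ in $PGL_3(F)$
is not of type (1) or (2).

\Case{1. $F$ is algebraically closed}
The group $L$ is infinite, by the classification in characteristic
zero and by Definition~\ref{regular}(b) otherwise. So the identity
component $C$ of the closure of $\pi(B_3)$ does not consist of
scalars. As $3$ is prime and $\pi$ is primitive, Clifford's theorem
shows that $C$ is irreducible. Hence $C$ is reductive, and its derived
group is $SL_3$ or $SO_3$. In the second case $L$ would preserve a
conic.

\Case{2. $F$ is finite}
Now $L$ is of type (3). In the unitary case, $x\mapsto x^s$ takes
$\bx$ to a multiple of $\bx^{-1}$. This contradicts
Definition~\ref{regular}(c) or (\ref{nodual}). In the linear case it
takes $\bx$ to a multiple of $\bx$, so $F\subseteq\mathbb F_s$. The
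inequalities $|PSL_3(s)|\le|L|\le|PGL_3(F)|$ then give $s=|F|$. Thus
$L$ has index at most $3$ in $PGL_3(F)$ and contains $PSL_3(F)$.
Taking commutators, we get $SL_3(F)\subseteq\pi(B_3)$.
\end{proof}

Let $S\subseteq A^\times$ be the image of $SL_3(R)\times1$ under
(\ref{factor}). The following is the main result of this section.

\begin{Prop}\label{seed}
Suppose that Assumption~\ref{ass} holds and that $(q,\varrho)$ is
regular. Then the closure of $\langle T_1,T_2\rangle$ in $A^\times$
contains $S$.
\end{Prop}

\begin{proof}
Let $C$ be the derived group of the closure of $B_3$ in
$GL_3(R)\times\HH_3^\times$. It is enough to show that $C$ contains
$SL_3(R)\times1$. By Lemma~\ref{dense3}, $C$ maps onto $SL_3(F)$.

Let $N$ be the kernel of the action of $C$ on the irreducible
$\HH_3$--modules. These have dimension one, apart from at most one of
dimension two. So $C/N$ embeds in $SL_2(F)$. Comparing dimensions or
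orders, we see that the image of $N$ in $SL_3(F)$ is not central.
Being normal, it is all of $SL_3(F)$.

The image of $N$ in $\HH_3^\times$ lies in the nilpotent group
$1+\Rad\HH_3$. Hence some term $N'$ of the derived series of $N$ lies
in $SL_3(R)\times1$. It still maps onto the perfect group $SL_3(F)$.
This proves the result when $R=F$.

For $R=\Z/p^m\Z$ we use Serre's lifting argument \cite[IV.3.4]{Se}.
Let $u$ be an integer matrix with $u^2=0$, and let $g\in N'$ be
congruent to $1+u$ modulo $p$. Since $p\ge5$, we have
$g^{p^j}\equiv1+p^ju\pmod{p^{j+1}}$ for $1\le j<m$. Such matrices $u$
span $\mathfrak{sl}_3(\mathbb F_p)$. So $N'$ covers every layer of the
congruence filtration, and $N'=SL_3(R)\times1$.
\end{proof}

\section{Elementary subgroups}

In this section, $B$ is any $R$--algebra containing elements $e_{ij}$,
$1\le i,j\le3$, with $e_{ij}e_{kl}=\delta_{jk}e_{il}$. We write
$$e_i=e_{ii},\qquad e=e_1,\qquad e_0=1-e_1-e_2-e_3,$$
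and $S=\{e_0+\sum s_{ij}e_{ij}\mid (s_{ij})\in SL_3(R)\}$. We shall
use repeatedly that
\begin{equation}\label{comm}
(1+x)(1+y)(1+x)^{-1}(1+y)^{-1}=1+xy\qquad\text{if }x^2=y^2=yx=0.
\end{equation}

\begin{Defn}
The \textsf{elementary group} $\El(B)$ is the subgroup of $B^\times$
generated by $U=1+eB(1-e)$ and $U'=1+(1-e)Be$.
\end{Defn}

We first describe this group intrinsically. For an irreducible module
$D$, we write $SL(D)$ for the special linear group of $D$ over
$\End_B(D)$. In the cases we consider, $\End_B(D)$ is a field.

\begin{Lemma}\label{core}
Suppose that $B$ is finite, or is finite dimensional over an
algebraically closed field. Let $V=B^\times\cap(1+BeB)$.
\begin{enumerate}
\item The image of $\El(B)$ in $B/\Rad B$ is $\prod_D SL(D)$, where
$D$ runs over the irreducible $B$--modules with $De\ne0$, up to
isomorphism.
\item $\El(B)$ is perfect and is normal in $B^\times$.
\item $V/\El(B)$ is solvable. Hence $\El(B)$ is the largest perfect
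subgroup of $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The algebra $B/\Rad B$ is a product of matrix algebras over
fields. The images of $U$ and $U'$ are the products of the
corresponding groups in the factors. In a factor in which $e\ne0$ we
have $e\ne1$, since $e_2$ has the same rank as $e$. Two opposite block
unitriangular groups generate the special linear group, by
(\ref{comm}).

(b) Let $i,j\in\{0,2,3\}$ be distinct. An element $x\in e_iBe_j$ equals
$e_{i1}(e_{1i}x)$ if $i\neq0$, and equals $(xe_{j1})e_{1j}$ if $i=0$.
By (\ref{comm}), $1+x\in\El(B)$. Now let $x\in eBe_j$ with $j\ne1$, and
choose $l\in\{2,3\}$ with $l\ne j$. Then $x=e_{1l}(e_{l1}x)$, so $1+x$
is a commutator in $\El(B)$. The same holds for $x\in e_jBe$. Thus
$\El(B)$ is perfect.

Let $C$ be the group of units commuting with $e$. It normalizes $U$
and $U'$. Let $b\in B^\times$. By (a), after multiplying $b$ by an
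element of $\El(B)$, we may assume that $b$ commutes with $e$ modulo
$\Rad B$. Then $ebe$ is a unit of $eBe$, and Gaussian elimination gives
$b\in U'CU$. Hence $B^\times=\El(B)\,C$, and $\El(B)$ is normal.

(c) The group $V$ acts trivially on each $D$ with $De=0$. By (a), its
derived group lies in $\El(B)(1+\Rad B)$, and $1+\Rad B$ is nilpotent.
\end{proof}

Now let $B$ be arbitrary again, and let $H$ be a subgroup of
$B^\times$ containing $S$. Define
$$\begin{aligned}
P&=\{x\in eB(1-e)\mid 1+x\in H\},&\qquad
K&=\{a\in eBe\mid ae_{12}\in P\},\\
Q&=\{y\in (1-e)Be\mid 1+y\in H\},&
M&=K+P,\qquad M'=K+Q.
\end{aligned}$$
These are additive groups, because $eB(1-e)$ and $(1-e)Be$ have square
zero.

\begin{Lemma}\label{rows}
With this notation, the following hold.
\begin{enumerate}
\item $K$ is a subring of $eBe$ containing $Re$. We have
$e_{1j}\in M$ and $e_{j1}\in M'$ for $1\le j\le 3$, and
$$KM\subseteq M,\qquad M'K\subseteq M',\qquad MM'\subseteq K.$$
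\item If $g\in H$ commutes with $e$, then conjugation by $g$ preserves
$K$, $M$ and $M'$. If also $ge\in K$, then $Mg\subseteq M$ and
$gM'\subseteq M'$.
\item If $g\in H$ has the form $\sum t_{ij}e_{ij}+h$ with
$(t_{ij})\in GL_3(R)$ and $h\in e_0Be_0$, then $Mg\subseteq M$ and
$gM'\subseteq M'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For distinct $i,j\in\{0,1,2,3\}$, let
$N_{ij}=\{x\in e_iBe_j\mid 1+x\in H\}$. As $S\subseteq H$, we have
$Re_{ij}\subseteq N_{ij}$ for $i,j\ge1$. By (\ref{comm}),
\begin{equation}\label{N}
N_{ij}N_{jl}\subseteq N_{il}\qquad\text{if $i,j,l$ are distinct.}
\end{equation}
So multiplication by a matrix unit changes one index of $N_{ij}$ at a
time, and does so bijectively. Starting from $N_{12}=Ke_{12}$, we
obtain $N_{ij}=e_{i1}Ke_{1j}$ for all distinct $i,j\ge1$.

Let $x\in P$. By (\ref{comm}), $xe_{23}\in N_{13}$. Hence
$xe_2=xe_{23}e_{32}\in N_{12}$. In the same way $xe_3\in N_{13}$, and
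by subtraction $xe_0\in N_{10}$. Treating $Q$ similarly, we get
\begin{equation}\label{M}
M=N_{10}\oplus\bigoplus_{j=1}^3Ke_{1j},\qquad
M'=N_{01}\oplus\bigoplus_{j=1}^3e_{j1}K.
\end{equation}

(a) The inclusion $N_{12}N_{23}\subseteq N_{13}$ shows that $K$ is a
ring. Let $a\in K$, $x\in N_{10}$ and $y\in N_{01}$. By (\ref{N}),
$$ax=(ae_{12})(e_{21}x)\in N_{10},\quad
ya=(ye_{12})(e_{21}a)\in N_{01},\quad x(ye_{12})\in N_{12}.$$
The last inclusion says that $xy\in K$. Now (a) follows from (\ref{M}).

(b) Conjugation by $g$ clearly preserves $P$ and $Q$. By (a) and the
equality $a=(ae_{12})e_{21}$, the ring $K$ is the set of products $xy$
with $x\in P$ and $y\in Q$. So $K$, $M$ and $M'$ are preserved too. If
$ge\in K$, then for $x\in M$ and $y\in M'$ we have
$$xg=(ge)(g^{-1}xg)\in KM,\qquad gy=(gyg^{-1})(ge)\in M'K.$$

(c) Let $t=(t_{ij})$. Multiplication by $g$ preserves
$\bigoplus Ke_{1j}$, so let $x\in N_{10}$. Choose $s\in S$ such that
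$g'=sg$ equals $e_1+(\det t)e_2+e_3+h$. Then
$xg=xh=g'^{-1}xg'$, which lies in $N_{10}$ since $g'\in H$. Similarly
$gy=hy=g'yg'^{-1}\in N_{01}$ for $y\in N_{01}$.
\end{proof}

\section{The image of the braid group}

We return to an algebra $A$ of BMW type. Whenever the two elements in
(\ref{det}) are units, we use the matrix units of Lemma~\ref{units}.
They lie in $A^+$, so both $\El(A)$ and $\El(A^+)$ are defined. The
next result needs no finiteness assumption on $R$ or $A$.

\begin{Prop}\label{key}
Suppose that the two elements in (\ref{det}) are units. Let $H$ be a
subgroup of $A^\times$ which contains $S$ and the image of $\Gamma_n$.
Then $H$ contains $\El(A^+)$.
\end{Prop}

\begin{proof}
We use the notation of Lemma~\ref{rows} with $B=A$. Note that
$E_1A_3\subseteq M$ and $A_3E_1\subseteq M'$. If $g\in H$ commutes with
$E_1$, then $gMg^{-1}M'\subseteq K$ by Lemma~\ref{rows}(a)(b). Thus
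\begin{equation}\label{trick}
g\cdot xg^{-1}y\in K\qquad\text{for all }x\in E_1A_3,\ y\in A_3E_1.
\end{equation}

Suppose $n\ge4$. Take $g=T_3^{\pm1}$, $x=E_1E_2$ and $y=E_2E_1$ in
(\ref{trick}). By Lemma~\ref{rel}(a),
$$xg^{-1}y=E_1(E_2T_3^{\mp1}E_2)E_1=\varrho^{\pm1}E_1.$$
So $T_3^{\pm1}e\in K$. For $k\ge3$, the element $T_k$ is conjugate to
$T_3$ in the group $\langle T_3,\dots,T_{n-1}\rangle$, which commutes
with $e$. By Lemma~\ref{rows}(b), $T_k^{\pm1}e\in K$ for all $k\ge3$.

Next, for any $n\ge3$, take $g=Y^{\pm1}$, $x=E_1E_2T_1^{\mp1}w$ and
$y=w^{-1}E_1$. This is allowed by Lemma~\ref{rel}(b). By
Lemma~\ref{rel}(c),
$$xg^{-1}y=E_1E_2T_1^{\mp1}X_1^{\mp1}E_1=\varrho^{\pm1}Y^{\pm1}E_1.$$
So $Y^{\pm2}e\in K$.

By Lemma~\ref{rows}(b), $M$ is stable under right multiplication by
$Y^{\pm2}$ and by $T_k^{\pm1}$ for $k\ge3$. By Lemma~\ref{units} and
Lemma~\ref{rows}(c), it is stable under $T_1^{\pm1}$ and $T_2^{\pm1}$.
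Since $YMY^{-1}=M$, it is also stable under every $YT_i^{\pm1}Y^{-1}$.

The $T_i$ and $Y$ generate the image of $\Gamma_n$. By Schreier's
lemma, the elements $T_i$, $YT_iY^{-1}$ and $Y^2$ generate the image of
$\Gamma_n^+$. Therefore $M$ is a right $A^+$--module. It contains $e$,
and so
$$eA^+(1-e)\subseteq M(1-e)=P.$$
The same parts of Lemma~\ref{rows} show that $M'$ is a left
$A^+$--module. Hence $(1-e)A^+e\subseteq Q$, and $H$ contains the
generators of $\El(A^+)$.
\end{proof}

We can now prove the main result of the paper.

\begin{Theorem}\label{main}
Let $n\ge3$, and let $A$ be an algebra of BMW type satisfying
Assumption~\ref{ass}, for example $\W_{r,n}$. Suppose that
$(q,\varrho)$ is regular. Let $G$ be the closure of the image of
$\Gamma_n$ in $A^\times$.
\begin{enumerate}
\item $G$ contains $\El(A^+)$, which is the largest perfect subgroup
of $A^\times\cap(1+J^+)$.
\item Suppose that $\omega_a$ is a unit for some odd $a$, and let $V$
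be the kernel of $A^\times\to(A/J)^\times$. Then
$$\El(A)\subseteq G\cap V\subseteq V,$$
the group $\El(A)$ is the largest perfect subgroup of $V$, and
$V/\El(A)$ is solvable.
\end{enumerate}
The same statements hold when $\Gamma_n$ is replaced by any term of
its derived series.
\end{Theorem}

\begin{proof}
By Proposition~\ref{seed}, $S\subseteq G$. So
$\El(A^+)\subseteq G$ by Proposition~\ref{key}. An element of $A^+$
which is invertible in $A$ is invertible in $A^+$, by finiteness.
Hence Lemma~\ref{core} for $B=A^+$ gives (a). In the situation of (b)
we have $\El(A^+)=\El(A)$ by Lemma~\ref{odd}, and we apply
Lemma~\ref{core} to $B=A$.

Finally, the closure of the derived group of a subgroup contains the
derived group of its closure. Since $\El(A^+)$ is perfect, the last
assertion follows by induction.
\end{proof}

Suppose now that $q,\varrho\in\mathbb Q^\times$, with $q\ne\pm1$ and
$\varrho^2\notin\{1,q^{\pm2},q^{\pm6}\}$. Let $\Sigma$ be the finite
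set consisting of $2$, $3$ and the primes which divide the numerator
or the denominator of one of
$$q,\quad\varrho,\quad\varrho^4-1,\quad\varrho^2-q^{\pm2},\quad
\varrho^2-q^{\pm6},\quad(-q^2)^j-1\quad(1\le j\le8).$$

\begin{Cor}\label{padic}
Let $p\notin\Sigma$ and $n\ge 3$. Let $A$ be any algebra of BMW type
over $\Z_p$ with parameters $q,\varrho$ which is finitely generated as
a $\Z_p$--module. Then the $p$--adic closure of the image of $\Gamma_n$
contains $\El(A^+)$.
\end{Cor}

\begin{proof}
The pair $(q,\varrho)$ is regular modulo $p$. Apply Theorem~\ref{main}
to $A/p^mA$ for every $m$.
\end{proof}

The set $\Sigma$ does not grow with $n$, although the reduction of
$\W_{r,n}$ modulo a fixed prime $p$ is never semisimple for $n\ge p$.

\section{The image of the braid group in the irreducible modules}

In this section $R=F$ is an algebraically closed field or a finite
field, $A$ is a finite dimensional algebra of BMW type, and
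$(q,\varrho)$ is regular. Let $D_1,\dots,D_m$ represent the isomorphism
classes of irreducible $A$--modules $D$ with $DE_1\ne0$. For
$A=\W_{r,n}$ as in \cite[\S6]{RX}, they are the irreducible modules
labelled by the pairs $(f,\lambda)$ with $f\ge1$, and they are
absolutely irreducible.

\begin{Theorem}\label{simple}
Let $\overline G$ be the closure of the image of $\Gamma_n$ in
$\prod_iGL(D_i)$.
\begin{enumerate}
\item If $\omega_a\ne0$ for some odd $a$, then the derived group of
$\overline G$ is $SL(D_1)\times\dots\times SL(D_m)$. Each of its
elements is induced by an element of $G$ which acts trivially on every
$A/J$--module.
\item Let $F$ be algebraically closed, and let the $\omega_a$ be
arbitrary. For each $D=D_i$, either the closure of $\Gamma_n$ in
$GL(D)$ contains $SL(D)$, or $D=D'\oplus D''$ with $X_1$ exchanging the
two summands, and the closure contains $SL(D')\times SL(D'')$.
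\end{enumerate}
\end{Theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{main}(b) and
Lemma~\ref{core}(a)(b).

For (b), recall that $\Gamma_n^+$ has index two. By Clifford theory,
either $D$ is irreducible over $A^+$, or $D$ is the sum of two
non-isomorphic irreducible $A^+$--modules $D'$ and
$D''=D'X_1=D'Y$. In the second case $E_1$ annihilates neither summand,
because it commutes with $Y$. In both cases we apply
Theorem~\ref{main}(a) and Lemma~\ref{core}(a) with $B=A^+$.
\end{proof}

Some restriction on $(q,\varrho)$ is necessary. For example, if
$\varrho=q^{-3}$ with $q$ generic, then the eigenvalues $\bx$ form a
geometric progression. Up to a character, $\pi$ is then the symmetric
square of a two dimensional representation, so its image preserves a
conic.

\begin{Cor}\label{tensor}
Let $F=\mathbb C$, and suppose that $\omega_a\ne0$ for some odd $a$.
\begin{enumerate}
\item Let $L$ be an irreducible $A/J$--module, and let $\mathbb S_i$
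be Schur functors with $\mathbb S_i(D_i)\ne0$. Then
$L\otimes\mathbb S_1(D_1)\otimes\dots\otimes\mathbb S_m(D_m)$ is an
irreducible representation of $\Gamma_n$.
\item If $\Gamma_n$ preserves a positive definite Hermitian form on
$D_i$, then the closure of its image in the usual topology contains
$SU(D_i)$.
\end{enumerate}
\end{Cor}

\begin{proof}
(a) An invariant subspace is stable under $G$. By
Theorem~\ref{simple}(a), the group $\El(A)$ acts trivially on $L$ and
irreducibly on $W=\bigotimes_i\mathbb S_i(D_i)$. So the subspace has
the form $L'\otimes W$, and $L'$ is a submodule of $L$.

(b) A compact linear group is a maximal compact subgroup of its
complex Zariski closure.
\end{proof}

Finally, we consider the complex braid group $B(r,r,n)$ for $r\ge2$.
It is the subgroup of $\Gamma_n/\langle\!\langle\tau^r\rangle\!\rangle$
generated by the conjugates of the $\sigma_i$; see \cite{BMR}. Let
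$F=\mathbb C$, and let $u_j=u\zeta^j$, where $\zeta$ is a primitive
$r$-th root of unity. Then $(u^{-1}X_1)^r=1$ in $\W_{r,n}$. So
$\tau\mapsto u^{-1}X_1$, $\sigma_i\mapsto T_i$ defines a homomorphism
$B(r,r,n)\to\W_{r,n}^\times$. Marin~\cite{M2} proved a density theorem
for his Krammer representations of these groups. The following result
covers every irreducible $\W_{r,n}$--module which is not annihilated
by $E_1$.

\begin{Cor}
For $A=\W_{r,n}$ with these parameters, Theorems~\ref{main}
and~\ref{simple} remain true when the image of $\Gamma_n$ is replaced
by the image of $B(r,r,n)$.
\end{Cor}

\begin{proof}
The derived group of $\Gamma_n$ lies in the normal closure of the
$\sigma_i$, and its image does not change when $X_1$ is multiplied by
a scalar. So the image of $B(r,r,n)$ contains that of
$[\Gamma_n,\Gamma_n]$. The result follows from the last assertion of
Theorem~\ref{main}.
\end{proof}

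\begin{thebibliography}{99}

\bibitem{Bl} {\scshape H.~F. Blichfeldt}, \emph{Finite collineation
groups}, University of Chicago Press, 1917.

\bibitem{BV} {\scshape Z.~I. Borevich and N.~A. Vavilov}, ``The
distribution of subgroups in the general linear group over a
commutative ring'', \emph{Proc. Steklov Inst. Math.} \textbf{165}
(1985), 27--46.

\bibitem{BMR} {\scshape M.~Brou\'e, G.~Malle and R.~Rouquier},
``Complex reflection groups, braid groups, Hecke algebras'',
\emph{J. Reine Angew. Math.} \textbf{500} (1998), 127--190.

\bibitem{BMM} {\scshape O.~Brunat, K.~Magaard and I.~Marin}, ``Image of
the braid groups inside the finite Iwahori--Hecke algebras'',
\emph{J. Reine Angew. Math.} \textbf{733} (2017), 161--182.

\bibitem{FLW} {\scshape M.~Freedman, M.~Larsen and Z.~Wang}, ``The
two-eigenvalue problem and density of Jones representation of braid
groups'', \emph{Comm. Math. Phys.} \textbf{228} (2002), 177--199.

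\bibitem{GRS} {\scshape M.~Gao, H.~Rui and L.~Song}, ``Graded
cyclotomic BMW algebras and the $\imath$-canonical basis at roots of
unity'', arXiv:2612.48778.

\bibitem{G} {\scshape F.~M. Goodman}, ``Remarks on cyclotomic and
degenerate cyclotomic BMW algebras'', arXiv:1011.3284.

\bibitem{HO} {\scshape R.~H\"aring-Oldenburg}, ``Cyclotomic
Birman--Murakami--Wenzl algebras'', \emph{J. Pure Appl. Algebra}
\textbf{161} (2001), 113--144.

\bibitem{Ha} {\scshape R.~W. Hartley}, ``Determination of the ternary
collineation groups whose coefficients lie in the $GF(2^n)$'',
\emph{Ann. of Math.} \textbf{27} (1925), 140--158.

\bibitem{LRW} {\scshape M.~Larsen, E.~Rowell and Z.~Wang}, ``The
$N$-eigenvalue problem and two applications'', \emph{Int. Math. Res.
Not.} (2005), no.~64, 3987--4018.

\bibitem{M1} {\scshape I.~Marin}, ``Braids inside the
Birman--Wenzl--Murakami algebra'', \emph{Algebr. Geom. Topol.}
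\textbf{10} (2010), 1865--1886.

\bibitem{M2} {\scshape I.~Marin}, ``Krammer representations for complex
braid groups'', arXiv:0711.3096.

\bibitem{Mi} {\scshape H.~H. Mitchell}, ``Determination of the ordinary
and modular ternary linear groups'', \emph{Trans. Amer. Math. Soc.}
\textbf{12} (1911), 207--242.

\bibitem{N} {\scshape G.~Neaime}, ``Interval structures, Hecke
algebras, and Krammer's representations for the complex braid groups
$B(e,e,n)$'', arXiv:1812.03714.

\bibitem{RS} {\scshape H.~Rui and M.~Si}, ``The representation theory
of cyclotomic BMW algebras'', arXiv:0807.4149.

\bibitem{RX} {\scshape H.~Rui and J.~Xu}, ``The representations of
cyclotomic BMW algebras'', arXiv:0801.0465.

\bibitem{Se} {\scshape J.-P. Serre}, \emph{Abelian $\ell$-adic
representations and elliptic curves}, Benjamin, New York, 1968.

\bibitem{WY} {\scshape S.~Wilcox and S.~Yu}, ``On the cellularity of
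the cyclotomic Birman--Murakami--Wenzl algebras'', \emph{J. Lond.
Math. Soc.} \textbf{86} (2012), 911--929.

\end{thebibliography}
\end{document}
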